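\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Equilibria of charges on the sphere]
{Equilibria of charges on the sphere and lines in a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $N\le 7$ point charges of generic sizes have finitely many
equilibria on the sphere $S^2$, up to isometry. This holds for the Coulomb
potential, for all Riesz potentials with positive rational exponent, and for
the cotangent potential of the curved $N$-body problem. For any $N$, a failure
of generic finiteness gives a linear relation among the overlaps of $N$ lines
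in a metric tree. We show that such a relation needs at least eight lines.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Thomson's problem \cite{Th} concerns point charges $m_1,\dots,m_N$ placed at
points $q_1,\dots,q_N$ of the unit sphere $S^2$. Their equilibria are the
critical points of the energy
\begin{equation}\label{eq:energy}
 U=\sum_{i<j} m_im_j\, f(d_{ij}),
\end{equation}
where $d_{ij}$ is the spherical distance and $f$ is the inverse of the chord
length. For $f=\cot$ one obtains the special central configurations on $S^2$ of
the curved $N$-body problem \cite{DSZ}. A basic question is whether the
equilibria are finite in number up to isometry. It is a spherical counterpart
of Smale's sixth problem \cite{Sm}.

In the plane, central configurations of positive masses are finite in number
for four bodies, by Hampton and Moeckel \cite{HM}. Albouy and Kaloshin
\cite{AK} proved this for five generic masses, and K.~Liu and Y.~Liu \cite{LL}
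recently proved it for any number of generic masses. Less is known on the
sphere. Schwartz \cite{Sc} determined the Coulomb minimizer for five equal
charges, and the critical points of the logarithmic energy of at most six equal
charges were found by computer algebra in \cite{ABC}.

We show here that, for $N\le7$, {\em the energy \eqref{eq:energy} has finitely
many critical points modulo $O(3)$ whenever the charges avoid a certain
algebraic hypersurface}. We know of no earlier finiteness theorem for seven
charges on the sphere. This is a partial answer: we do not settle the case
$N\ge 8$, nor that of prescribed charges, such as equal ones.

As in \cite{AK}, we use complex isotropic coordinates and follow a curve of
solutions to a point where a distance vanishes. Valuations on the masses were
used by Jensen and Leykin \cite{JL}, and a lexicographic one is used at such a
boundary point in \cite{LL}. The new feature of the sphere is that the two
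isotropic coordinates do not separate, so that all $2N$ of them lie in a single
tree. Our main step is a count of the vertices of this tree which isolates four
bodies of a special kind (Lemma \ref{l:count}). The proof uses no machine
computation. We explain in \S\ref{s:remarks} why it stops at seven.

\section{Equilibria and cross-ratios}\label{s:equil}

Let $r=2\sin(d/2)$ be the chord length. We consider two types of potential:
\begin{itemize}
\item[(R)] $f$ is a nonzero finite real linear combination of powers $r^{-s}$,
with $s\in\bQ$, $s>0$;
\item[(C)] $f=\cot d$.
\end{itemize}
Collisions are excluded, and so are antipodal pairs in case (C).

We use the following chart of the complex quadric $q\cdot q=1$:
\[
 q(z,w)=\frac{1}{z-w}\bigl(1-zw,\ \sqrt{-1}\,(1+zw),\ z+w\bigr),\qquad z\ne w .
\]
It contains the real sphere minus its poles, as the locus $w=-1/\bar z$. After a
rotation it therefore contains any given real configuration. A direct
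computation gives:
\begin{align}
 \sin^2\frac{d_{ij}}2&=\frac{(z_i-z_j)(w_i-w_j)}{(z_i-w_i)(z_j-w_j)},
 \label{eq:sin}\\
 \tan^2\frac{d_{ij}}2&=-\frac{(z_i-z_j)(w_i-w_j)}{(z_i-w_j)(w_i-z_j)}.
 \label{eq:tan}
\end{align}
Let $y_{ij}$ denote the cross-ratio \eqref{eq:sin} in case (R) and the
cross-ratio \eqref{eq:tan} in case (C). Then $f(d_{ij})=\varphi(y_{ij})$, where
$\varphi$ is a Laurent polynomial in some root $y^{1/a}$. In case (R) all its
exponents are negative. In case (C) we have
$\varphi=\frac12(y^{-1/2}-y^{1/2})$. We write $-\theta<0$ for the lowest
exponent of $y$ in $\varphi$.

With $u_{ij}=m_im_j\,y_{ij}\,\varphi'(y_{ij})$, an equilibrium satisfies
\begin{equation}\label{eq:crit}
 \sum_{i<j}u_{ij}\,\frac{\partial\log y_{ij}}{\partial p}=0
 \qquad\text{for } p=z_1,w_1,\dots,z_N,w_N.
\end{equation}
These equations define a complex algebraic set $\cV$ with coordinates $m_i$,
$z_i$, $w_i$, $y_{ij}^{1/a}$. On it we require the $z_i-w_i$, and the
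numerators and denominators of the $y_{ij}$, to be nonzero.

\begin{definition}
We say that {\em generic finiteness holds} for $f$ and $N$ if there is a
nonzero polynomial $\Phi(m_1,\dots,m_N)$ such that, for all $m\in\bR^N$ with
$\Phi(m)\ne0$, the energy $U$ has finitely many critical points modulo $O(3)$.
\end{definition}

For positive elements of an ordered group, $\alpha\ll\beta$ means that every
integer multiple of $\alpha$ is less than $\beta$.

\begin{lemma}\label{l:val}
If generic finiteness fails, then $\cV$ has a point over a field
$K\supset\bC$, with a valuation $v$ trivial on $\bC$, such that
$\mu_i:=v(m_i)$ and $L:=-\min_{i<j}v(u_{ij})$ satisfy
\begin{equation}\label{eq:order}
 0<\mu_1\ll\mu_2\ll\dots\ll\mu_N\ll L .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be an algebraic closure of $\bC(m_1,\dots,m_N)$ and let $\cV_F$ be the
geometric generic fibre of $\cV$ over the space of charges. Suppose that each
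$y_{ij}$ takes finitely many values on $\cV_F$. By the Nullstellensatz, after
clearing denominators, there are nonzero $R_{ij}\in\bC[m][Y]$ with
$R_{ij}(m,y_{ij})=0$ on $\cV$. Let $\Phi$ be the product of their leading
coefficients. If $\Phi(m)\neq0$, the mutual distances of an equilibrium take
finitely many values. They determine it modulo $O(3)$, so generic finiteness
holds.

Hence some $y_{ij}$ is nonconstant on an irreducible curve in $\cV_F$. Let $K$
be the function field of this curve and $v_0$ the order of vanishing at a zero
of $y_{ij}$ on its smooth projective model. Then $v_0(u_{ij})<0$, and the
residue field of $v_0$ is $F$. Extend to $F$ the monomial valuation of $\bC(m)$
with $0<\mu_1\ll\dots\ll\mu_N$. The composite of $v_0$ with this valuation has
the required properties.
\end{proof}

\section{Lines in a tree and Main Theorem}\label{s:tree}

We consider finite trees whose edges have positive lengths in an ordered
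$\bQ$-vector space. A path $P$ is identified with its set of edges. We write
$|P|$ for its length and $\one_P$ for its indicator function. A {\em line} is a
path joining two leaves, called its {\em ends}.

\begin{definition}\label{d:system}
Let $\mu_1,\dots,\mu_N,L$ satisfy \eqref{eq:order}. A {\em system of lines}
consists of lines $\gamma_1,\dots,\gamma_N$ in a tree $T$, with $2N$ distinct
ends, and of sets of edges $P_{ij}=P_{ji}$, $i\ne j$, such that:
\begin{enumerate}
\item each $P_{ij}$ is either empty or equal to $\gamma_i\cap\gamma_j$, and
$P_{ij}\cap P_{jl}\subset P_{il}$ for distinct $i,j,l$;
\item $|P_{ij}|\le L+\mu_i+\mu_j$.
\end{enumerate}
The pair $ij$ is {\em tight} if equality holds in (b). A {\em circuit} is a
minimal set of tight pairs whose functions $\one_{P_{ij}}$ are linearly
dependent over $\bQ$.
\end{definition}

\begin{lemma}\label{l:circuit}
If generic finiteness fails for $N$ charges, then there is a system of $N$
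lines which has a circuit.
\end{lemma}

\begin{proof}
Take the point given by Lemma \ref{l:val} and regard the $z_i,w_i$ as $2N$
labelled points of $K$. A {\em cluster} is a set of at least two labels cut out
by a disc $\{x: v(x-x_0)\ge\rho\}$. Two clusters are nested or disjoint. The
vertices of $T$ are the labels and the clusters. Each of them, except the set
of all labels, is joined by an edge to the smallest strictly larger cluster.

The depth of a cluster $B$ is $\delta(B)=\min_{p,p'\in B}v(p-p')$. If $B^+$ is
the next cluster, we give the edge $e_B$ from $B$ to $B^+$ the length
$\theta\,(\delta(B)-\delta(B^+))$. The edges at the leaves get arbitrary
positive lengths. So do the edges $e_B$ with $\delta(B)=\infty$, which occur
only in case (R), when $z_i=w_j$. None of these arbitrary lengths will matter.

Let $\gamma_i$ be the line from $z_i$ to $w_i$. In case (C), put
$P_{ij}=\gamma_i\cap\gamma_j$. In case (R), let $P_{ij}$ be the set of edges
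which $\gamma_i$ and $\gamma_j$ traverse in the same direction. Property (a) is
clear.

Let $n_B(ij)$ be the number of factors $p-p'$ with $p,p'\in B$ in the numerator
of $y_{ij}$, minus the same number for the denominator. Then
\[
 \theta\, v(y_{ij})=\sum_B n_B(ij)\,|e_B| .
\]
We have $n_B(ij)=0$ unless $e_B$ separates $z_i,w_i,z_j,w_j$ into two pairs,
and all such edges give the same partition. Inspection of \eqref{eq:sin} and
\eqref{eq:tan} now leaves two possibilities.

If $P_{ij}\ne\emptyset$, then $n_B(ij)=\epsilon_{ij}\one_{P_{ij}}(e_B)$ for a
sign $\epsilon_{ij}$ independent of $B$, which is $+1$ in case (R). Therefore
$v(u_{ij})=\mu_i+\mu_j-|P_{ij}|$. If $P_{ij}=\emptyset$, then $v(y_{ij})\le0$
in case (R) and $v(y_{ij})=0$ in case (C), so $v(u_{ij})\ge\mu_i+\mu_j$. This
proves (b), and shows that $ij$ is tight exactly when $v(u_{ij})=-L$.

Fix a cluster $B$ and a point $p_0\in B$. Multiply \eqref{eq:crit} by $p-p_0$
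and sum over $p\in B$. A factor $p-p'$ of $y_{ij}$ with both labels in $B$
contributes $\pm1$ to the coefficient of $u_{ij}$. If only $p$ lies in $B$, it
contributes $\pm(p-p_0)/(p-p')$, which has positive valuation. Divide by a
fixed $u\in K$ with $v(u)=-L$ and pass to the residue field. We get
\[
 \sum_{ij\ \mathrm{tight}}\epsilon_{ij}\,\overline{(u_{ij}/u)}\,
 \one_{P_{ij}}(e_B)=0 .
\]
The coefficients are nonzero and do not depend on $B$, and no $P_{ij}$ contains
the edge at a leaf. So the integer valued functions $\one_{P_{ij}}$, with $ij$
tight, are dependent over a field of characteristic zero, hence over $\bQ$.
\end{proof}

\subsection{Properties of circuits}\label{ss:prop}
We view a circuit $G$ as a simple graph. To distinguish it from $T$, we call
its vertices {\em bodies} and its edges {\em pairs}. There are nonzero rational
numbers $c_{ij}$ with
\begin{equation}\label{eq:rel}
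 \sum_{ij\in G}c_{ij}\one_{P_{ij}}=0 .
\end{equation}
Taking lengths gives $\sum c_{ij}(L+\mu_i+\mu_j)=0$. Since $L$ and the $\mu_i$
are linearly independent over $\bQ$, we obtain
\begin{equation}\label{eq:row}
 \sum_{j\,:\,ij\in G}c_{ij}=0\qquad\text{for every body } i .
\end{equation}
In particular every body has degree at least $2$. Distinct pairs of $G$ have
paths of distinct lengths. Moreover, for distinct pairs $ij,il\in G$,
\begin{equation}\label{eq:nested}
 P_{ij}\subset P_{il}\quad\Longrightarrow\quad i<l .
\end{equation}
Indeed $P_{ij}\subset P_{jl}$ by (a), so $\mu_i+\mu_j\le\mu_j+\mu_l$ by (b).

\begin{theorem}\label{t:main}
Every circuit has at least eight bodies. Consequently, generic finiteness holds
for $N\le7$ and every potential of type {\rm(R)} or {\rm(C)}.
\end{theorem}

\section{Proof of the Main Theorem}\label{proof}

By Lemma \ref{l:circuit} it suffices to prove the first assertion. Let $G$ be a
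circuit with $n$ bodies and $E$ pairs. The {\em paths of $G$} are the $P_{ij}$
with $ij\in G$. Let $H$ be the smallest subtree of $T$ containing them. For
each body $i$, the intersection $\gamma_i\cap H$ is a path.

\subsection{Stops and fans}
A {\em stop} of $i$ is an endpoint $x$ of $\gamma_i\cap H$ such that the set of
pairs $ij\in G$ for which $P_{ij}$ terminates at $x$ is nonempty and has
$\sum c_{ij}=0$. We say that these pairs {\em belong} to the stop. There are at
least two of them, and their paths are nested. By \eqref{eq:nested}:
\begin{equation}\label{eq:stop}
 \text{at most one pair $ij$ with $j<i$ belongs to a given stop of $i$.}
\end{equation}

Let $s_i\le2$ be the number of stops of $i$. If $\deg i\le3$, then by
\eqref{eq:row} all the pairs at $i$ belong to any stop of $i$. Their paths are
distinct, so $s_i\le1$. Hence $\deg i-2-s_i\ge0$, except when $\deg i=2$ and
$s_i=1$. In that case we call $i$ a {\em fan}.

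\begin{lemma}\label{l:count}
We have $\sum_i(\deg i-2-s_i)\le-4$, the sum running over the bodies of $G$.
\end{lemma}

\begin{proof}
Each connected component of $T\setminus H$ is attached to one vertex of $H$. We
call it {\em multiple} if it contains at least two ends of lines of bodies of
$G$. We call it {\em simple} if it contains exactly one, belonging to
$\gamma_i$ say, and some $P_{ij}$ with $ij\in G$ terminates at the attaching
vertex. We discard all other components. Let $s$ be the number of simple
components, and $s(x)$ the number attached at $x$. There are $2n$ ends, so the
number $\lambda$ of components kept is at most $n+s/2$.

For a vertex $x$ of $H$, let $\nu(x)$ count the edges of $H$ and the kept
components at $x$. If $P_{ij}$, $ij\in G$, terminates at $x$, then $\gamma_i$
and $\gamma_j$ continue in two different directions, neither of which was
discarded. So $\nu(x)\ge3$. This applies in particular to the leaves of $H$.
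The vertices with $\nu\ge3$ cut $H$ into arcs, and each path of $G$ is a union
of arcs. Since $\sum_x(\nu(x)-2)=\lambda-2$, the number of arcs is
$\lambda-3-\sum_{\nu(x)\ge3}(\nu(x)-3)$. It is at least the rank $E-1$ of the
functions $\one_{P_{ij}}$, $ij\in G$. Therefore
\begin{equation}\label{eq:count}
 \sum_i(\deg i-2)+4=2E-2n+4\le\sum_{\nu(x)\ge3}\bigl(s(x)-2(\nu(x)-3)\bigr).
\end{equation}
It remains to show that each positive term on the right equals $1$ and comes
from a stop. As $s(x)\le\nu(x)-1$, there are three cases.

If $\nu(x)=3$ and $s(x)=2$, then exactly one path of $G$ contains the unique
edge of $H$ at $x$. This contradicts \eqref{eq:rel}.

If $\nu(x)=4$ and $s(x)=3$, the paths through the unique edge of $H$ at $x$ are
among $P_{ij},P_{il},P_{jl}$, for three bodies $i,j,l$. They cannot all occur:
they would be nested and of distinct lengths, while by (a) the shortest would
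contain the intersection of the other two. By \eqref{eq:rel} exactly two occur,
with opposite coefficients. So $x$ is a stop of their common body.

If $\nu(x)=3$ and $s(x)=1$, let $\gamma_i$ be the line entering the simple
component, and $e$ the edge of $H$ by which it arrives. A path terminating at
$x$ has one of its two lines entering that component. So it is some $P_{ij}$
and contains $e$. If $e$ is the only edge of $H$ at $x$, evaluate
\eqref{eq:rel} at $e$. If there is a second edge $e'$, subtract the value at
$e'$ from the value at $e$. In both cases the coefficients of the paths
terminating at $x$ add up to zero, so $x$ is a stop of $i$.
\end{proof}

From now on we assume $n\le7$. Let $k$ be the largest body of $G$, and let $g$
be the number of fans. By \eqref{eq:stop}, $k$ has no stop and every fan has a
larger neighbour. In particular each component of $G$ contains a non-fan.
Lemma \ref{l:count} reads:
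\begin{equation}\label{eq:fans}
 g\ \ge\ 4+\sum_{i\ \text{non-fan}}(\deg i-2-s_i)\ \ge\ \deg k+2 .
\end{equation}
So there are at most three non-fans.

\subsection{Strings}
The graph $G$ splits into {\em strings}, that is, walks which join two non-fans
through $r\ge0$ fans. A string is {\em even} or {\em odd} according to the
parity of $r$. It is a {\em loop} if it returns to its starting point, and then
$r\ge2$. By \eqref{eq:row}, the coefficients along a string are
$c,-c,c,\dots$. The {\em value} of a string is its contribution to the sum
\eqref{eq:rel}.

We now contract every edge of $T$ whose length is bounded by an integer
multiple of $\mu_{k-1}$. We measure lengths modulo the convex subgroup
generated by $\mu_{k-1}$, and keep the same names for the images of lines and
paths. Relation \eqref{eq:rel} and property (a) persist. The paths of $G$ at
$k$ now have length $L+\mu_k$, and its other paths have length $L$. Moreover
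$|P_{ij}|\le L$ for all $i,j<k$. By (a) it follows that
\begin{equation}\label{eq:distinct}
 P_{ki}\ne P_{kj}\quad\text{for distinct neighbours $i,j$ of $k$.}
\end{equation}

The two paths at a fan are nested and have a common endpoint. Hence they now
coincide, unless the fan is a neighbour of $k$. So a string between non-fans
$b,c\ne k$ has all its paths equal to one path $P\subset\gamma_b\cap\gamma_c$,
and $P=P_{bc}$ if $b\ne c$. If its first coefficient is $\beta$, its value is
$\beta\one_P$ if it is even and $0$ if it is odd.

\begin{lemma}\label{l:string}
Consider a string $k,i,\dots,b$ with $r\ge1$ and first coefficient $1$. Its
pairs not containing $k$ all have the same path $P$. Moreover
$P_{ki}=\sigma\sqcup P$, where $\sigma$ is a path of length $\mu_k$ adjacent to
$P$.
\begin{enumerate}
\item If $b\ne k$, then $\gamma_b$ contains $P$ and no edge of $\sigma$. The
value of the string is $\one_{P_{ki}}$ if it is even and $\one_\sigma$ if it is
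odd.
\item If $b=k$, the last path is $P\sqcup\sigma'$, with $\sigma$ and $\sigma'$
on opposite sides of $P$. The value is $\one_{\sigma\cup P\cup\sigma'}$ if the
string is even and $\one_\sigma-\one_{\sigma'}$ if it is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
The description of the paths and the values follow from the preceding remarks.
If $b\ne k$, repeated use of Definition \ref{d:system}(a) gives
$P\subset P_{ib}=\gamma_i\cap\gamma_b$. Equality holds since $|P_{ib}|\le L$.
As $\sigma\subset\gamma_i$, no edge of $\sigma$ lies on $\gamma_b$. If $b=k$
and $\sigma,\sigma'$ were on the same side of $P$ in $\gamma_k$, they would be
equal, contrary to \eqref{eq:distinct}.
\end{proof}

We reach a contradiction in each of the following five cases.

\smallskip
{\em Case 1: $k$ is the only non-fan.} By \eqref{eq:fans}, $\deg k\le4$, so $G$
consists of one or two loops. The value of a loop is nonzero, and
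$\sigma\cup P\cup\sigma'$ is the smallest path containing its support. Two
loops can therefore cancel only if they give the same path
$\sigma\cup P\cup\sigma'$. Then they have the same paths at $k$, contrary to
\eqref{eq:distinct}.

\smallskip
In the remaining cases $g\le5$, so $\deg k\le3$.

\smallskip
{\em Case 2: there is a loop at $k$.} If it is odd, its two coefficients at $k$
cancel. Then $\deg k=2$ by \eqref{eq:row}, and the loop is a component of $G$
with at least four bodies. The rest of $G$ is nonempty, so it is a triangle.
But \eqref{eq:row} has no nonzero solution on a triangle.

If the loop is even, we may take the coefficients at $k$ to be $1,1,-2$. By
\eqref{eq:fans} there are five fans and one other non-fan $b$. The remaining
string at $k$ ends at $b$, with coefficient $\pm2$. There are enough fans for
at most one loop at $b$. By \eqref{eq:row} this loop exists, is even, and has
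coefficients $\pm1$. Reducing \eqref{eq:rel} modulo $2$, we find that a path of
length $L+2\mu_k$ equals a path of length $L$, which is absurd.

\smallskip
{\em Case 3: all strings at $k$ end at the same non-fan $b\ne k$, and all other
strings are loops at $b$.} Since $G$ is simple, some string at $k$ has $r\ge1$.
Its value is nonzero on its path $\sigma$, which has no edge on $\gamma_b$. The
path $P_{kb}$ and the loops at $b$ lie on $\gamma_b$. So $\sigma$ shares an
edge with the path $\sigma'$ of a second string at $k$ with $r\ge1$. Both
$\sigma$ and $\sigma'$ lie on $\gamma_k$ and are adjacent to
$\gamma_k\cap\gamma_b$, necessarily on the same side. Hence the two strings
have the same first path, contrary to \eqref{eq:distinct}.

\smallskip
These cases cover all circuits with at most two non-fans. So let there be three
non-fans $k,b,c$, and no loop at $k$. Then $g=4$ and equality holds in
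\eqref{eq:fans}. Thus $\deg k=2$, $s_b=\deg b-2$ and $s_c=\deg c-2$.

\smallskip
{\em Case 4: there is an even loop, say at $b$.} Its two pairs at $b$ have the
same coefficient $\beta$, so $\deg b\ge3$. Every fan has a larger neighbour, so
$b$ is larger than all the fans of the loop. By \eqref{eq:stop}, these two
pairs do not belong to the same stop. This excludes $\deg b=3$, $s_b=1$. Hence
$\deg b=4$ and $s_b=2$.

By \eqref{eq:row}, each stop of $b$ then consists of one pair of the loop and
one other pair. So the two other pairs at $b$ have coefficient $-\beta$. Both
endpoints of $\gamma_b\cap H$ are endpoints of paths of the loop. After the
contraction, $\gamma_b\cap H$ is therefore the common path $P$ of the loop. It
follows that all four paths at $b$ equal $P$, and that $b$ is not a neighbour
of $k$.

The two other pairs at $b$ do not lie on a second loop, since no fans would be
left for $k$ and $c$. Join their two strings and the loop into one walk, which
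enters $b$, goes round the loop and leaves $b$. Its coefficients alternate, its
pairs not containing $k$ have the same path, and any neighbour of $k$ on it is
a fan. So it may be treated as a single string, to which Lemma \ref{l:string}
applies if it starts at $k$. It does not run from $k$ to $k$, for then it would
use all four fans and $c$ would have no neighbour. We are now in the situation
of Case 3, with $c$ in the place of $b$.

\smallskip
{\em Case 5: there is no even loop.} Odd loops at $b$ or $c$ have value $0$ and
contribute $0$ to \eqref{eq:row} at $b$ and $c$. Let the two strings at $k$
have first coefficients $1$ and $-1$. Then \eqref{eq:rel} becomes
\[
 \one_{A_1}-\one_{A_2}+\alpha\one_{P_{bc}}=0 .
\]
Here $A_t$ is the first path of the $t$-th string if this string is even. If it
is odd, its first path is $\sigma_t\sqcup P_t$ and $A_t=\sigma_t$. We have
$\alpha=0$ unless some string joins $b$ to $c$, in which case $|P_{bc}|=L$.

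If both strings are even, comparing lengths gives $\alpha=0$. Then $A_1=A_2$,
contrary to \eqref{eq:distinct}.

If the first is even and the second is odd, lengths give $\alpha=-1$ and
$A_1=\sigma_2\sqcup P_{bc}$. The line of the last body of the second string
contains $P_{bc}$ and $P_2$, and no edge of $\sigma_2$. So $P_{bc}$ and $P_2$
lie on $\gamma_k$ on the same side of $\sigma_2$. They are adjacent to it and
have the same length, hence they are equal. Again the two first paths coincide.
The opposite parities are symmetric.

If both are odd, lengths give $\alpha=0$ and $\sigma_1=\sigma_2$. By
\eqref{eq:distinct}, $P_1$ and $P_2$ lie on opposite sides of $\sigma_1$. By
Lemma \ref{l:string}(a), $\sigma_1$ separates the lines of the last bodies of
the two strings. So these bodies are $b$ and $c$, and no string joins them. The
sum \eqref{eq:row} at $b$ is then $\pm1$, a contradiction.

This proves Theorem \ref{t:main}.\qed

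\section{Further remarks}\label{s:remarks}

The first assertion of Theorem \ref{t:main} is sharp. Put
\[
 p=\mu_7-\mu_5,\qquad q=\mu_8-\mu_6,\qquad e=\mu_8-\mu_5 ,
\]
and attach to the interval $I=[0,e]$ four long arms $A_0,A_p,A_q,A_e$ at the
points $0<p<q<e$. Consider the lines
\[
\begin{array}{llll}
 \gamma_1: 0\to A_e, & \gamma_2: A_q\to e, & \gamma_3: 0\to A_p, &
 \gamma_4: A_0\to e,\\[2pt]
 \gamma_5: A_q\to A_p, & \gamma_6: A_q\to A_e, & \gamma_7: A_0\to A_p, &
 \gamma_8: A_0\to A_e .
\end{array}
\]
Each end is a separate leaf, attached at the indicated point or at the tip of
the indicated arm. Choose the lengths of the arms so that the pairs
$16$, $25$, $35$, $47$ are tight. Then $18$, $26$, $37$, $48$ are tight too,
the other pairs satisfy Definition \ref{d:system}(b), and
\[
 (\one_{P_{18}}-\one_{P_{16}})+(\one_{P_{26}}-\one_{P_{25}})=\one_I=
 (\one_{P_{37}}-\one_{P_{35}})+(\one_{P_{48}}-\one_{P_{47}}).
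\]
We do not claim that this circuit comes from a curve of equilibria. It shows
that a proof for $N\ge8$ must extract more from \eqref{eq:crit} than the
relation \eqref{eq:rel}. Lemmas \ref{l:circuit} and \ref{l:count} hold for all
$N$, so only circuits with at least eight bodies and at least four fans remain
to be excluded.

General central configurations of the curved problem \cite{DSZ} are critical
points of $U$ minus a multiple of the moment of inertia. That term adds further
paths to \eqref{eq:rel}, and we have treated only the case where the multiple
is zero.

\end{document}
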